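\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\subset}{\subseteq}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Detecting wild ramification on a single partial compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kindler showed that one partial compactification of a smooth variety
detects tameness for all Galois coverings whose group has a normal
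nilpotent subgroup of bounded index. We give a short proof which needs
no hypothesis on the group or on the base field. It combines one
alteration with Sylow's theorem to show that only finitely many
conjugacy classes of wild inertia groups have to be tested.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field. By a \emph{variety} we mean an integral, separated
$k$-scheme of finite type, and by a \emph{covering} a finite \'etale
morphism of varieties. A covering $f:Y\to X$ is \emph{tame} if, for each
regular $k$-curve $C$ mapping to $X$, the pullback of $f$ to $C$ is
tamely ramified at the points at infinity of $C$. For regular $X$, Kerz
and Schmidt \cite{KS} proved that one may instead test $f$ along the
boundaries of all good partial compactifications of $X$
(Definition~\ref{defn:gpc}). Either test involves infinitely many
conditions.

If $X$ has a good compactification, its boundary alone suffices.
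Without that assumption, Kindler \cite[Thm.~1]{Kindler} proved the
following for $X$ smooth, geometrically irreducible and quasi-projective
over a finite or algebraically closed field. For each $N$, some good
partial compactification $(X,\overline{X}_N)$ detects the tameness of
all Galois coverings whose group has a normal nilpotent subgroup of
index $\leq N$. This note gives a simpler proof. It also shows that
$\overline{X}_N$ can be chosen independently of $N$.

\begin{Theorem}\label{thm:main}
Let $X$ be a regular variety over an arbitrary field $k$. There is a
good partial compactification $(X,\overline{X})$, quasi-projective if
$X$ is, such that for every covering $f:Y\to X$ the following are
equivalent:
\begin{enumerate}
\item $f$ is tame,
\item $f$ is tamely ramified with respect to $(X,\overline{X})$.
\end{enumerate}
\end{Theorem}

The proof in \cite{Kindler} has two halves. Nilpotent coverings are
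treated with Temkin's inseparable local uniformization \cite{Temkin}.
Coverings of bounded degree are treated with a generalization of
Drinfeld's Lefschetz theorem and the finite generation of tame
fundamental groups of curves. We need neither this division nor any of
these three results. In their place we use de Jong's alteration theorem
in its basic form, which provides no group action and no control of the
field extension. Such an alteration can absorb wild ramification
(Remark~\ref{rem:notenough}). The point of our proof is that what it
absorbs is accounted for by finitely many conjugacy classes of finite
groups. This is the elementary Proposition~\ref{prop:sylow}.

Two ingredients are taken from \cite{Kindler}. One is the passage from
valuations to partial compactifications. The other is the idea, credited
there to Kerz and Schmidt, of restricting the boundary valuations of a
regular variety lying over $X$. Measuring wildness by the inertia groups
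at all points of a compactification is also an established technique,
see \cite{Vidal} and \cite[\S5]{KS}. Our count imitates the familiar
fact that a proper cocompact group action has finitely many conjugacy
classes of stabilizers.

In related work, H\"ubner and Temkin \cite{HT} construct for each tame
Galois covering a compactification, depending on the covering, on which
all inertia groups have order prime to the characteristic. Results on
resolution of singularities in positive characteristic have also been
announced recently (see \cite{Tian,Report}), and a sufficiently strong
form of resolution would give Theorem~\ref{thm:main} with
$\overline{X}$ proper. We have not checked these announcements and make
no use of them.

\begin{Example}
Let $\ell$ be a prime. The tameness of continuous representations
$\pi_1(X,\bar x)\to\GL_r(\mathbb{F}_{\ell^n})$ is detected on the same
$(X,\overline{X})$ for all $r$, $\ell$ and $n$. Already the groups
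$\SL_2(\mathbb{F}_{\ell^n})$, $n\geq 1$, have no normal nilpotent
subgroups of bounded index.
\end{Example}

Sections~\ref{sec:valuations} and~\ref{sec:tameness} recall standard
material on valuations and ramification. Section~\ref{sec:sylow}
contains the counting argument, and Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}. In characteristic $0$ all ramification is tame
and $\overline{X}=X$ will do, so from now on $k$ has characteristic
$p>0$. Throughout, $X$ is a regular variety and $K=k(X)$.

\section{Valuations and partial compactifications}
\label{sec:valuations}

\begin{Definition}\label{defn:gpc}\leavevmode
\begin{enumerate}
\item A \emph{good partial compactification} $(X,\overline{X})$ is an
open immersion of $X$ into a regular variety $\overline{X}$ such that
the boundary $\overline{X}\setminus X$ is the support of a strict normal
crossings divisor. It is a \emph{good compactification} if
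$\overline{X}$ is proper. Its \emph{boundary valuations} are the
discrete valuations of $K$ defined by the components of the boundary.
\item A discrete valuation $v$ of $K$ is \emph{geometric} if its ring
$\mathcal{O}_v$ is the local ring of a codimension $1$ point on a normal
variety with function field $K$.
\end{enumerate}
\end{Definition}

A discrete valuation of $K$ which is trivial on $k$ is geometric exactly
when its residue field has transcendence degree $\trdeg_kK-1$ over $k$
(\cite[Ch.~8, Thm.~3.26]{Liu}). Hence a geometric valuation of a finite
extension of $K$ restricts to a geometric valuation of $K$.

\begin{Lemma}\label{lem:blowup}
For every finite set $S$ of geometric valuations of $K$ there is a good
partial compactification $(X,\overline{X})$, quasi-projective if $X$ is,
such that each $v\in S$ has a center on $X$ or is a boundary valuation.
\end{Lemma}
\begin{proof}
Choose a compactification of $X$, projective if $X$ is quasi-projective.
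If the center of $v\in S$ lies in the boundary, blow up its closure, and
repeat. This does not change $X$. By a lemma of Zariski
(\cite[Lemma~2.45]{KM}), after finitely many steps the local ring at the
center is $\mathcal{O}_v$. It remains $\mathcal{O}_v$ on every further
modification, since valuation rings are maximal for domination.

Treat all $v\in S$ in this way and normalize. Then remove the singular
locus, the singular locus of the reduced boundary, and the boundary
components of codimension $\geq2$. These closed sets are disjoint from
$X$ and have codimension $\geq 2$. What remains is the required
$\overline{X}$.
\end{proof}

\section{Inertia groups and tame ramification}
\label{sec:tameness}

Let a group $G$ act on a separated $k$-scheme $W$. The \emph{inertia
group} $I_w$ of a point $w\in W$ consists of the $g\in G$ which fix $w$
and act trivially on $k(w)$. In other words, $g\in I_w$ if and only if
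$w$ lies on the equalizer of $g$ and the identity, which is a closed
subscheme of $W$. Two properties follow at once.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} For $\Delta\subset G$, the set
$W^\Delta=\{w\in W\mid \Delta\subset I_w\}$ is closed. In particular,
$I_\xi\subset I_w$ if $\xi$ specializes to $w$.
\item\label{I2} If a morphism $W\to Z$ is equivariant for a homomorphism
$G\to\Gamma$ and sends $w$ to $z$, then $I_w$ maps into $I_z$.
\end{enumerate}

\begin{Lemma}\label{lem:inertia}
Let $L\subset M$ be normal algebraic extensions of $K$, possibly
infinite or inseparable. Put
\[G=\Aut(M/K),\qquad H=\Aut(M/L),\qquad \Gamma=\Aut(L/K)=G/H.\]
Let $Z$ be a normal, integral, separated $k$-scheme with function field
$L$ to which the action of $\Gamma$ extends. Let $W$ be the
normalization of $Z$ in $M$, with its action of $G$, and let $w\in W$
lie over $z\in Z$.
\begin{enumerate}
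\item Every generization of $z$ lifts to a generization of $w$.
\item $H$ acts transitively on the fiber over $z$, and the stabilizer of
$w$ in $H$ surjects onto $\Aut(k(w)/k(z))$.
\item The map $I_w\to I_z$ is surjective.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) is the going-down theorem, and (b) is
\cite[Ch.~V, \S2.3, Prop.~6]{Bourbaki}. For (c), lift a given element of
$I_z$ to $g\in G$. By (b), after multiplying $g$ by an element of $H$ we
have $gw=w$. Then $g$ induces a $k(z)$-automorphism of $k(w)$, and by
(b) a second such multiplication makes this automorphism trivial.
\end{proof}

Here $I_w$ is a closed subgroup of the profinite group $G$. The
extensions $\tilde v$ to $M$ of a geometric valuation $v$ of $K$
correspond to the closed points of the normalization of
$\Spec\mathcal{O}_v$ in $M$. We write $I_{\tilde v}\subset G$ for their
inertia groups.

\begin{Definition}
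A covering $f:Y\to X$ is \emph{tamely ramified at} a geometric valuation
$v$ if every extension of $v$ to $k(Y)$ has separable residue extension
and ramification index prime to $p$. It is \emph{tamely ramified with
respect to} $(X,\overline{X})$ if this holds at all boundary valuations.
\end{Definition}

These conditions are unchanged when $f$ is replaced by its Galois
closure. A Galois covering is tamely ramified at $v$ if and only if the
inertia group of one, and hence every, extension of $v$ has order prime
to $p$ (see \cite[\S3]{KS} for both facts). A valuation with a center on
$X$ is unramified in every covering. We also need the following two
results.

\begin{Theorem}[Kerz--Schmidt, {\cite[Thm.~4.4]{KS}}]\label{thm:KS}
A covering of the regular variety $X$ is tame if and only if it is
tamely ramified at every geometric valuation of $K$.
\end{Theorem}

The formulation in \cite{KS} uses the boundary divisors of all normal
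compactifications. By the proof of Lemma~\ref{lem:blowup}, these give
exactly the geometric valuations without center on $X$.

\begin{Lemma}[Abhyankar's lemma, {\cite[XIII, 5.2, 5.3]{SGA1}}]
\label{lem:abhyankar}
Let $(U,V)$ be a good compactification and $U'\to U$ a Galois covering
which is tamely ramified with respect to $(U,V)$. Then at every point of
the normalization of $V$ in $k(U')$, the inertia group has order prime
to $p$.
\end{Lemma}

\section{Sylow subgroups of inertia groups}
\label{sec:sylow}

Subgroups of profinite groups are taken to be closed, and orders and
indices are supernatural numbers. A \emph{$p$-Sylow subgroup} is a
pro-$p$ subgroup of index prime to $p$. Such subgroups exist, each of
them contains a conjugate of any given pro-$p$ subgroup, and surjections
map $p$-Sylow subgroups onto $p$-Sylow subgroups
(\cite[I, \S1.4]{Serre}).

\begin{Proposition}\label{prop:sylow}
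In the situation of Lemma~\ref{lem:inertia}, assume that $L/K$ is
finite, that $Z$ is a variety, and that $I_w\cap H$ has order prime to
$p$ for all $w\in W$. Then the pro-$p$ subgroups of the groups $I_w$,
$w\in W$, form finitely many conjugacy classes in $G$.
\end{Proposition}
\begin{proof}
Let $E$ be the set of generic points of the irreducible components of
the closed sets $Z^\Delta$, where $\Delta$ runs through the subgroups of
the finite group $\Gamma$. This set is finite. For each $\eta\in E$
choose a point $\tilde\eta\in W$ over $\eta$ and a $p$-Sylow subgroup
$Q_\eta$ of $I_{\tilde\eta}$. By assumption $Q_\eta\cap H=1$, so
$Q_\eta$ embeds into $\Gamma$ and is finite. It therefore suffices to
show that every pro-$p$ subgroup $P\subset I_w$ is conjugate to a
subgroup of some $Q_\eta$.

Let $z\in Z$ be the image of $w$ and put $\Delta=I_z$. Let $\eta\in E$
be the generic point of a component of $Z^\Delta$ through $z$. By
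\ref{I1} we have $\Delta\subset I_\eta\subset I_z=\Delta$. By
Lemma~\ref{lem:inertia}(a), some point over $\eta$ specializes to $w$.
By Lemma~\ref{lem:inertia}(b), after translating $w$ and conjugating $P$
by an element of $H$, we may assume that this point is $\tilde\eta$.

Now $I_{\tilde\eta}\subset I_w$, and by Lemma~\ref{lem:inertia}(c) both
groups have image $\Delta$ in $\Gamma$. Hence
\[I_w=I_{\tilde\eta}\cdot(I_w\cap H),\]
and the index of $I_{\tilde\eta}$ in $I_w$ is prime to $p$. So $Q_\eta$
is a $p$-Sylow subgroup of $I_w$, and it contains a conjugate of $P$.
\end{proof}

\section{Applying a theorem of de Jong}
\label{sec:proof}

The scheme $Z$ to which we apply Proposition~\ref{prop:sylow} will come
from an alteration.

\begin{Theorem}[de Jong, {\cite[Thm.~4.1]{deJong}}]\label{thm:dJ}
For every variety $X$ there is a proper, surjective, generically finite
morphism $U\to X$ from a regular variety $U$ which has a good
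compactification $(U,V)$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $U\to X$ and $(U,V)$ as in Theorem~\ref{thm:dJ}. The boundary
valuations of $(U,V)$ restrict to a finite set $S_0$ of geometric
valuations of $K$. Fix an algebraic closure $\overline{K}$ of $k(V)$.
Let $\mathcal{C}$ be the set of Galois coverings $Y\to X$, with
$k(Y)\subset\overline{K}$, which are tamely ramified at all $v\in S_0$.
Let $L\subset\overline{K}$ be the normal closure of $k(V)/K$, and let
$M$ be the compositum of $L$ and all $k(Y)$, $Y\in\mathcal{C}$. Define
$G$, $H$ and $\Gamma$ as in Lemma~\ref{lem:inertia}.

Composing $\Spec L\to V$ with the elements of $\Gamma$ gives a morphism
$\Spec L\to\prod_{\gamma\in\Gamma}V$, which is equivariant when $\Gamma$
permutes the factors. Let $Z$ be the normalization in $L$ of the closure
of its image. Then $Z$ is a normal proper variety with function field
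$L$, the action of $\Gamma$ extends to $Z$, and the factor $\gamma=1$
gives a morphism $Z\to V$. Let $W$ be the normalization of $Z$ in $M$.

We first check that $I_w\cap H$ has order prime to $p$ for all $w\in W$.
For $Y\in\mathcal{C}$, the compositum $k(V)k(Y)$ is the function field
of a connected component $U_Y$ of $Y\times_XU$. This is a Galois
covering of $U$, and $\Gal(U_Y/U)$ embeds into $\Gal(Y/X)$. By \ref{I2},
its inertia groups over the boundary valuations of $(U,V)$ embed into
inertia groups over $S_0$. So $U_Y$ is tamely ramified with respect to
$(U,V)$. As $W$ is normal, $W\to V$ factors $H$-equivariantly through
the normalization of $V$ in $k(U_Y)$. By \ref{I2} and
Lemma~\ref{lem:abhyankar}, the image of $I_w\cap H$ in $\Gal(U_Y/U)$ has
order prime to $p$. Since $H$ embeds into
$\prod_{Y\in\mathcal{C}}\Gal(U_Y/U)$, the order of $I_w\cap H$ is prime
to $p$ as well.

Next, for each geometric valuation $v$ of $K$ choose an extension
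$\tilde v$ to $M$ and a $p$-Sylow subgroup $P_v$ of $I_{\tilde v}$. As
$Z$ is proper and $W\to Z$ is integral, $\tilde v$ has a unique center
$w$ on $W$. Applying \ref{I2} to $\Spec\mathcal{O}_{\tilde v}\to W$
gives $P_v\subset I_{\tilde v}\subset I_w$. By
Proposition~\ref{prop:sylow}, the groups $P_v$ fall into finitely many
conjugacy classes. Choose a finite set $S_1$ of geometric valuations
such that every $P_v$ is conjugate to $P_{v'}$ for some $v'\in S_1$.

Let $Y\in\mathcal{C}$. By Lemma~\ref{lem:inertia}(c), applied to the
normalization of $\Spec\mathcal{O}_v$ in $k(Y)$, the group
$I_{\tilde v}$ surjects onto the inertia group of $\tilde v|_{k(Y)}$. So
$P_v$ maps onto a $p$-Sylow subgroup of the latter, and
\begin{equation}\label{eq:test}
Y\to X\text{ is tamely ramified at }v
\quad\Longleftrightarrow\quad
P_v\subset\ker\bigl(G\to\Gal(Y/X)\bigr).
\end{equation}
The right-hand side depends only on the conjugacy class of $P_v$.

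Finally, let $(X,\overline{X})$ be given by Lemma~\ref{lem:blowup} for
$S=S_0\cup S_1$. Suppose that $f:Y\to X$ is tamely ramified with respect
to $(X,\overline{X})$. Then its Galois closure is tamely ramified at all
valuations in $S$. As $S_0\subset S$, the Galois closure belongs to
$\mathcal{C}$. As $S_1\subset S$, it is tamely ramified at every
geometric valuation, by \eqref{eq:test}. The same then holds for $f$,
and $f$ is tame by Theorem~\ref{thm:KS}. The converse is also contained
in Theorem~\ref{thm:KS}, because boundary valuations are geometric.
\end{proof}

\begin{Remark}\label{rem:notenough}
The set $S_0$ supplied by the alteration does not detect tameness by
itself. Let $\mathbb{Z}/p$ act on $U=\Spec k[x,y]$ and on
$V=\mathbb{P}^1\times\mathbb{P}^1$ by $(x,y)\mapsto(x+1,y+1)$. The
quotient of $U$ is $X=\Spec k[s,t]$, where $s=x^p-x$ and $t=y-x$. The
group acts faithfully on both components of $V\setminus U$, so the
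covering $U\to X$ is unramified at the valuations in $S_0$. But it is
not tame, since over the line $t=0$ it is the Artin--Schreier covering
$x^p-x=s$. In Proposition~\ref{prop:sylow}, the missing conjugacy class
comes from the fixed point $(\infty,\infty)$.
\end{Remark}

\begin{thebibliography}{SGA1}

\bibitem[Bou]{Bourbaki}
N.~Bourbaki, \emph{Alg\`ebre commutative, Chapitres 5 et 6}, Hermann,
Paris, 1964.

\bibitem[dJ]{deJong}
A.~J. de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ.
Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[HT]{HT}
K.~H\"ubner and M.~Temkin, \emph{Largeness of the wild locus},
arXiv:2610.11864.

\bibitem[KS]{KS}
M.~Kerz and A.~Schmidt, \emph{On different notions of tameness in
arithmetic geometry}, Math. Ann. \textbf{346} (2010), 641--668.

\bibitem[Kin]{Kindler}
L.~Kindler, \emph{Wild ramification of nilpotent coverings and coverings
of bounded degree}, arXiv:1606.08592.

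\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Liu]{Liu}
Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford
University Press, 2002.

\bibitem[Rep]{Report}
\emph{Report on the first Jane Street Math+AI Workshop},
arXiv:2612.50916.

\bibitem[Ser]{Serre}
J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Tem]{Temkin}
M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra
\textbf{373} (2013), 65--119.

\bibitem[Tia]{Tian}
C.~Tian, \emph{Resolution of singularities in positive characteristic:
Frobenius--Hasse towers and exceptional-history descent},
arXiv:2608.20066.

\bibitem[Vid]{Vidal}
I.~Vidal, \emph{Th\'eorie de Brauer et conducteur de Swan}, J. Algebraic
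Geom. \textbf{13} (2004), 349--391.

\end{thebibliography}
\end{document}
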